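# An Elementary Proof of Wingberg's Theorem on the Fontaine-Mazur Conjecture for CM-Fields

Claude

*Autonomous unpublished manuscript*

The unramified Fontaine-Mazur conjecture [3] predicts that an unramified Galois extension of a number field is finite as soon as its Galois group is a $p$-adic analytic pro-$p$-group. Powerful groups are the natural test case. Boston [1] treated them when the base field is cyclic, of degree prime to $p$, over a field whose class number is prime to $p$.

For a CM-field $k$, let $d_k^+$ and $d_k^-$ be the $p$-ranks of the plus and minus parts of its class group. Thus $d_k^+$ is the $p$-rank of the class group of the maximal totally real subfield $k^+$. The main theorem of Wingberg's paper ([12], theorem 3.1) reads as follows.

> Let $p$ be odd and let $k$ be a CM-field with $d_k^+\neq1$. If $\mu_p\not\subseteq k$, suppose also that $d_k^-\neq0$. If the maximal unramified $p$-extension $L(p)$ of $k$ has powerful Galois group, then $L(p)|k$ is finite.

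Wingberg first derives a duality theorem for the Tate cohomology of the units of $L(p)$ from Nakayama-Tate duality. This bounds the minus part of a second cohomology group, which he compares with a Künneth decomposition. One case survives, and he excludes it with Lazard's theory and an analysis of Poincaré groups of dimension 3.

We give a proof which needs no duality, no second cohomology and no Lie theory. It compares $k$ with a single finite extension. Put $\delta=1$ if $\mu_p\subseteq k$ and $\delta=0$ otherwise. Using Hilbert's theorem 90, we show that minus class groups are forced to grow:

> If $K|k$ is an unramified extension of CM-fields with Galois group $(\mathbb Z/p\mathbb Z)^r$, then $d_K^-\ge r\,d_k^- -\delta$.

If $G(L(p)|k)$ is powerful, a look at its generators gives such a $K$ with $r=d_k^+$ and $d_K^-\le d_k^-$. Hence $(d_k^+-1)d_k^-\le\delta$. In the cases which this leaves open the group turns out to be solvable, and so it is finite.

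The same proof gives the version with a set $S$ of completely decomposed primes. The growth estimate also yields the following statement, which [12], theorem 3.5, proves under the extra hypothesis that no completion of $k^+$ above $p$ contains $\mu_p$.

> Let $p$ be odd and let $k$ be a CM-field containing $\mu_p$. If $G(L(p)|k)$ is $p$-adic analytic, then the $p$-class field tower of $k^+$ is finite.

We do not discuss the two supplementary results of [12] for $d_k^+=1$.

The inequality $(d_k^+-1)d_k^-\le\delta$ and the resulting division into cases are Wingberg's, and the case $d_k^+=0$ goes back to Boston. Short free resolutions of minus class groups occur in Schoof [10], and auxiliary split primes are a standard tool in the study of such modules; see [4] for recent work on their structure. Our use of theorem 90 is the one familiar from ambiguous classes and capitulation, cf. [7], and the count in corollary 1.2 is the first step of the Golod-Shafarevich argument. Hajir [5] related the conjecture to the growth of class groups in the tower. The finiteness of powerful Galois groups on two generators is well known, see for example [8].

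# 1 A presentation of the minus class group

Throughout, the following notation is in force:

| | |
|---|---|
| $p$ | is an odd prime, |
| $k$ | is a CM-field, |
| $\sigma$ | is complex conjugation, |
| $X^\pm$ | is $(1\pm\sigma)(X\otimes\mathbb Z_p)$, for an abelian group $X$ on which $\sigma$ acts, |
| $Cl(F)$, $E(F)$ | are the class group and the unit group of a number field $F$, |
| $\mu(F)$ | is the group of roots of unity of $p$-power order in $F$, |
| $d_F^\pm$ | is $\dim_{\mathbb F_p}Cl(F)^\pm/p$, for a CM-field $F$. |

The functors $X\mapsto X^\pm$ are exact, and we write the groups $X^\pm$ additively. Recall that $\sigma$ commutes with all automorphisms of a CM-field.

From class field theory we need two facts ([9], chapters VI and VII). The Artin map identifies $Cl(F)$ with the Galois group of the Hilbert class field of $F$, compatibly with automorphisms and norms. Every ideal class contains infinitely many primes of absolute degree one.

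Let $F'|F$ be a finite unramified Galois extension of CM-fields. The cokernel of the norm $Cl(F')\to Cl(F)$ is $G(F'|F)^{ab}$, on which $\sigma$ acts trivially. Therefore

$$N:Cl(F')^-\longrightarrow Cl(F)^-\quad\text{is surjective.}\tag{1}$$

Moreover $E(F)^-=\mu(F)$. Indeed, for a unit $\varepsilon$ all conjugates of $\varepsilon^{1-\sigma}$ have absolute value 1, so that $\varepsilon^{1-\sigma}$ is a root of unity.

**Theorem 1.1** *Let $K|k$ be an unramified extension of CM-fields with Galois group $\Gamma\cong(\mathbb Z/p\mathbb Z)^r$. Put $R=\mathbb Z_p[\Gamma]$, and let $t$ be the minimal number of generators of the $R$-module $Cl(K)^-$. Then there is an exact sequence of $R$-modules*

$$R^{\,t+\delta}\longrightarrow R^{\,t}\longrightarrow Cl(K)^-\longrightarrow0 .$$

**Proof:** Choose primes $\mathfrak P_1,\dots,\mathfrak P_t$ of $K$ such that the classes of the $(1-\sigma)\mathfrak P_i$ generate $Cl(K)^-$ over $R$. We may take them of degree one, unramified over $\mathbb Q$, and above distinct rational primes. The set $T$ of primes of $k^+$ below them consists of $t$ primes which split completely in $K$.

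For $k\subseteq F\subseteq K$ let

- $U(F)$ be the minus part of the group of $T$-units of $F$,
- $D(F)$ be the minus part of the group of divisors of $F$ supported above $T$,
- $J(F)$ be the minus part of the group of divisors of $F$ prime to $T$.

The map $D(F)\to Cl(F)^-$ is onto, for $F=K$ by construction and then for every $F$ by (1). So we have exact sequences

$$0\longrightarrow\mu(F)\longrightarrow U(F)\longrightarrow D(F)\longrightarrow Cl(F)^-\longrightarrow0,\tag{2}$$

$$0\longrightarrow U(F)\longrightarrow(F^\times)^-\longrightarrow J(F)\longrightarrow0 .\tag{3}$$

Since $T$ splits completely, $D(K)\cong R^t$ and $D(k)\cong\mathbb Z_p^t$. By (2) it suffices to generate $U(K)$ over $R$ by $t+\delta$ elements.

Let $k\subseteq F\subseteq F'\subseteq K$, where $G(F'|F)=\langle\tau\rangle$ has order $p$. We claim that the norm induces an isomorphism

$$U(F')/(\tau-1)U(F')\xrightarrow{\ \sim\ }U(F).\tag{4}$$

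Let $u\in U(F')$ have norm $0$. By Hilbert's theorem 90 we have $u=(\tau-1)z$ with $z\in(F'^\times)^-$. The image of $z$ in $J(F')$ is fixed by $\tau$. As $F'|F$ is unramified, this image lies in $J(F)$, and by (3) it is also the image of some $w\in(F^\times)^-$. Then $z-w\in U(F')$ and $u=(\tau-1)(z-w)$. Thus (4) is injective.

The orders of the cokernel and the kernel of (4) have as their ratio the Herbrand quotient of the $\langle\tau\rangle$-module $U(F')$. By (2), the map $U(F')\to D(F')$ has finite kernel and cokernel, and $D(F')$ is free over $\mathbb Z_p[\langle\tau\rangle]$. So this quotient is 1, and (4) is bijective.

Now let $\tau_1,\dots,\tau_r$ be a basis of $\Gamma$. Applying (4) to the $r$ steps of the corresponding tower from $K$ down to $k$, we get

$$U(K)\Big/\sum_{i=1}^r(\tau_i-1)U(K)\;\cong\;U(k).$$

By (2), $U(k)$ is an extension of a submodule of $\mathbb Z_p^t$ by the cyclic group $\mu(k)$, which is trivial if $\delta=0$. Hence $U(k)$ is generated by $t+\delta$ elements. The ring $R$ is local with maximal ideal $\mathfrak m=(p,\tau_1-1,\dots,\tau_r-1)$, so Nakayama's lemma shows that $t+\delta$ elements generate $U(K)$. $\square$

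**Corollary 1.2** *For $K|k$ as in theorem 1.1 we have*

$$d_K^-\;\ge\;r\,d_k^- -\delta .$$

**Proof:** The $\mathbb F_p$-algebra $\Lambda=R/(pR+\mathfrak m^2)$ has the basis $1,\tau_1-1,\dots,\tau_r-1$. By theorem 1.1, $Cl(K)^-\otimes_R\Lambda$ is the quotient of $\Lambda^t$ by $t+\delta$ relations. These lie in $\mathfrak m\Lambda^t$, because $t$ is minimal. So each of them is killed by $\mathfrak m$ and generates a submodule of dimension at most 1. It follows that

$$d_K^-\;\ge\;\dim_{\mathbb F_p}Cl(K)^-\otimes_R\Lambda\;\ge\;(r+1)t-(t+\delta)=rt-\delta .$$

Finally $t\ge d_k^-$, since the surjection $Cl(K)^-\to Cl(k)^-$ of (1) is $\Gamma$-invariant. $\square$

# 2 Involutions of powerful pro-$p$-groups

Subgroups of pro-$p$-groups are understood to be closed, and generation is topological. We write $G_1=G$ and $G_{i+1}=G_i^p[G_i,G]$. The group $G$ is *powerful* if $[G,G]\subseteq G^p$. For a powerful group $G=\langle g_1,\dots,g_d\rangle$ we have, by [2], theorem 3.6(iii) and proposition 3.7,

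$$G_i=\langle g_1^{p^{i-1}},\dots,g_d^{p^{i-1}}\rangle\qquad\text{and}\qquad G=\langle g_1\rangle\langle g_2\rangle\cdots\langle g_d\rangle .\tag{5}$$

We shall also use Itô's theorem [6]: a group which is the product of two abelian subgroups is metabelian.

Let $G$ be a finitely generated pro-$p$-group with an automorphism $\sigma$ such that $\sigma^2=1$, and put $d(G)^\pm=\dim_{\mathbb F_p}(G/G_2)^\pm$. For $g\in G$, the element $g^{-1}g^\sigma$ is inverted by $\sigma$, and so is its unique square root $y$. The element $x=gy$ satisfies $x^\sigma=g^\sigma y^{-1}=gy^2y^{-1}=x$. Thus

$$g=xy^{-1}\qquad\text{with}\quad x^\sigma=x,\quad y^\sigma=y^{-1}.\tag{6}$$

Applying this to lifts of bases of $(G/G_2)^+$ and $(G/G_2)^-$, we obtain generators

$$x_1,\dots,x_a,\ y_1,\dots,y_b\qquad(a=d(G)^+,\ b=d(G)^-)$$

of $G$ with $x_i^\sigma=x_i$ and $y_j^\sigma=y_j^{-1}$. We fix these for the two propositions below.

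**Proposition 2.1** *Let $G$ be powerful, and let $H$ be the preimage of $(G/G_2)^-$ in $G$. Then $d(H)^-\le d(G)^-$.*

**Proof:** The group $H$ is generated by $G_2$ and the $y_j$, hence by (5) by the $x_i^p$ and the $y_j$. The $x_i^p$ are fixed by $\sigma$, so the $y_j$ span $(H/H_2)^-$. $\square$

**Proposition 2.2** *Let $G$ be powerful. Then $G$ is solvable in each of the following cases:*

(i) $d(G)^+=0$,

(ii) $d(G)^+=2$ *and* $d(G)^-=1$.

**Proof:** (i) By (5), $\sigma$ acts as $-1$ on every $G_i/G_{i+1}$. Since $\bigcap G_i=1$, it fixes no element other than 1. By (6) it inverts all elements, and so $G$ is abelian.

(ii) Write $y=y_1$. By (5) we have $G=\langle x_1\rangle\langle x_2\rangle\langle y\rangle$. So every $g\in G$ has the form $xy^n$ with $x^\sigma=x$ and $n\in\mathbb Z_p$, and then $g^{-1}g^\sigma=y^{-2n}$. Therefore

$$\langle y\rangle=\{g^{-1}g^\sigma\mid g\in G\}.$$

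The right-hand side is stable under conjugation by $x_1$ and $x_2$, so $\langle y\rangle$ is normal in $G$. The quotient $G/\langle y\rangle$ is a product of two procyclic groups, and Itô's theorem shows that it is metabelian. $\square$

# 3 Application to the Fontaine-Mazur Conjecture

Two more classical facts are needed. The first is the reflection theorem ([11], theorem 10.11): for a CM-field $F$,

$$d_F^+\le d_F^-+1\qquad\text{if }\mu_p\subseteq F.\tag{7}$$

The second is that an unramified pro-$p$-extension of a number field with solvable Galois group is finite. Indeed, by the finiteness of class numbers each term of the derived series is open in the preceding one.

**Theorem 3.1** (Wingberg) *Let $p$ be odd and let $k$ be a CM-field. Suppose that*

(i) $\mu_p\subseteq k$ *or* $d_k^-\neq0$,

(ii) $d_k^+\neq1$.

*If the Galois group $G=G(L(p)|k)$ of the maximal unramified $p$-extension of $k$ is powerful, then $G$ is finite.*

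**Proof:** The extension $L(p)|k^+$ is Galois. Let $\sigma\in G(L(p)|k^+)$ be a complex conjugation, acting on $G$ by conjugation. Class field theory shows that $G$ is finitely generated and that $d(G)^\pm=d_k^\pm$.

Let $H$ be the subgroup of proposition 2.1 and let $K$ be its fixed field. Then $G(K|k)\cong(G/G_2)^+$ is elementary abelian of rank $d_k^+$, and

$$G(K|k^+)=G(K|k)\times\langle\sigma\rangle .$$

The subfield of $K$ fixed by $\sigma$ is Galois of odd degree over $k^+$, hence totally real. So $K$ is a CM-field. Since $L(p)$ is also the maximal unramified $p$-extension of $K$, we have $d(H)^-=d_K^-$. Corollary 1.2 and proposition 2.1 now give

$$d_k^+d_k^- -\delta\;\le\;d_K^-\;\le\;d_k^- ,\qquad\text{that is,}\qquad(d_k^+-1)\,d_k^-\le\delta\le1 .$$

If $d_k^+\ge2$, then $d_k^-\ge1$ by (i) and (7), and the inequality forces $d_k^+=2$ and $d_k^-=1$. Otherwise $d_k^+=0$ by (ii). In both cases $G$ is solvable by proposition 2.2, and therefore finite. $\square$

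**Remark:** Let $S$ be a set of primes of $k$ which contains the archimedean primes and none of whose members splits in $k|k^+$. Let $L_S(p)$ be the maximal subextension of $L(p)|k$ in which $S$ is completely decomposed. Theorem 3.1 remains true for $G=G(L_S(p)|k)$, with the $S$-class group $Cl_S$ in place of $Cl$ in (i) and (ii).

To see this, note that $S$ is $\sigma$-stable, so that $L_S(p)|k^+$ is Galois, and define $H$ and $K$ as before. The decomposition group in $G(K|k)\times\langle\sigma\rangle$ of a prime above $S$ has even order, so it contains $\sigma$. Thus the primes above $S$ are fixed by $\sigma$, and

$$Cl_S(k)^-=Cl(k)^-,\qquad Cl_S(K)^-=Cl(K)^- .$$

Hence we still have $d(G)^-=d_k^-$ and $d(H)^-=d_K^-$, while $d(G)^+$ is the $p$-rank of $Cl_S(k)^+$ and is at most $d_k^+$. The proof now applies with $d(G)^+$ in place of $d_k^+$.

We turn to arbitrary analytic groups. A pro-$p$-group is $p$-adic analytic if and only if it has finite rank, that is, the minimal numbers of generators of its subgroups are bounded. Such a group has a powerful open normal subgroup ([2], chapters 3 and 8).

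**Theorem 3.2** *Let $p$ be odd and let $k$ be a CM-field such that $\mu_p\subseteq k$ or $d_k^-\neq0$. If $G(L(p)|k)$ is $p$-adic analytic, then the maximal unramified $p$-extension $M$ of $k^+$ is finite over $k^+$.*

**Proof:** Consider the CM-fields $F=kF^+$, where $F^+$ runs through the finite extensions of $k^+$ in $M$. They lie in $L(p)$, and they contain $\mu_p$ if and only if $k$ does. As $G(L(p)|k)$ has finite rank, the numbers $d_F^-$ attain a maximum $m$, say at $F_0$.

The group $G(M|F_0^+)\cong G(kM|F_0)$ has finite rank as well. Let $P=G(M|F^+)$ be a powerful open normal subgroup of it. Then $d_F^-=m$ by (1), and the minimal number of generators of $P$ is $r=d_F^+$.

Let $K^+$ be the fixed field of $P_2$. Corollary 1.2, applied to $kK^+|F$, gives $m\ge rm-\delta$. If $r\ge3$, this forces $m=0$, which contradicts (7) when $\mu_p\subseteq k$ and contradicts $m\ge d_k^-\neq0$ otherwise. So $r\le2$. By (5) and Itô's theorem $P$ is metabelian. Hence $P$ is finite, and so is $M|k^+$. $\square$
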